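\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\cut}{\mathcal{C}}
\newcommand{\MCP}{\mathrm{MCP}}
\DeclareMathOperator{\tr}{tr}

\title[Measure contraction in corank 1 via the index form]{Measure contraction of corank 1 Carnot groups via the index form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rizzi's theorem that a corank $1$ Carnot group of rank $k$ satisfies the $\MCP(K,N)$ exactly when $K\leq 0$ and $N\geq k+3$. The proof needs no formula for the Jacobian of the exponential map, no description of the cut locus and no trigonometric inequality. It rests on one observation: on multiples of a vector that rotates with the velocity of a geodesic, the index form is the Euclidean one. Testing with the polynomial $t$ in $k-1$ directions, and with $3t^2-2t$ in the last one, gives the sharp exponent $(k-1)+4$.
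\end{abstract}

\maketitle

\section{Summary of the results}

Consider a length space $(X,d)$ with a Borel measure $\mu$ that is positive and finite on the open balls $\ball(x,r)$. Minimizing geodesics always have constant speed. The space has \emph{negligible cut loci} if, for each $x$, there is a null set $\cut(x)$ such that every $y\notin\cut(x)$ is reached from $x$ by exactly one minimizing geodesic $[0,1]\ni t\mapsto\Phi^x(y,t)$, with $\Phi^x$ measurable. One can then contract a set $\Omega$ towards $x$ by putting
\[
\Omega_t:=\{\Phi^x(y,t)\mid y\in\Omega\setminus\cut(x)\},\qquad t\in[0,1].
\]
Let $s_K$ be the solution of $s''+Ks=0$ with $s(0)=0$ and $s'(0)=1$.

\begin{definition}[Ohta {\cite[Lemma 2.3]{Ohta}}, see also Sturm \cite{Sturm}]
Let $N>1$ and $K\in\R$, or $N=1$ and $K\leq 0$. A space with negligible cut loci has the \emph{measure contraction property} $\MCP(K,N)$ if
\begin{equation}\label{eq:MCP}
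\mu(\Omega_t)\geq\int_\Omega t\left[\frac{s_K(t\,d(x,y)/\sqrt{N-1})}{s_K(d(x,y)/\sqrt{N-1})}\right]^{N-1}d\mu(y)
\end{equation}
for all $x\in X$, all $t\in[0,1]$ and all measurable $\Omega$ of finite positive measure. When $K>0$, only sets $\Omega\subset\ball(x,\pi\sqrt{(N-1)/K})$ are considered. By convention $0/0=1$, and the bracket equals $1$ when $N=1$.
\end{definition}

For $K=0$, the inequality is simply $\mu(\Omega_t)\geq t^N\mu(\Omega)$.

\subsection{The Heisenberg group}
Juillet \cite{Juillet} found that the sharp range of parameters for the Heisenberg group of dimension $2n+1$ is $K\leq0$, $N\geq 2n+3$. His proof estimates an explicit expression for the Jacobian of the exponential map. The $\MCP(0,2n+3)$ also follows from comparison theorems for Sasakian manifolds \cite{AL,LLZ,BGKT}.

\subsection{Corank 1 Carnot groups}
A corank $1$ Carnot group of rank $k$ is determined by a non-zero skew-symmetric $k\times k$ matrix $A$, see Section~\ref{s:prelim}. It is Sasakian only when $A^2$ is a scalar matrix, and it has non-trivial abnormal minimizers when $A$ is singular. The purpose of this note is to give a simpler proof of the following result.

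\begin{theorem}[Rizzi \cite{Rizzi}]\label{t:main}
Let $G$ be a corank $1$ Carnot group of rank $k$, with its Carnot-Carath\'eodory distance $d$ and a left-invariant measure $\mu$. Then $(G,d,\mu)$ has negligible cut loci, and the $\MCP(K,N)$ holds if and only if $K\leq 0$ and $N\geq k+3$.
\end{theorem}

The proof in \cite{Rizzi} puts $A$ in normal form, integrates the geodesic equations block by block, and computes the Jacobian determinant in closed form. It then identifies the injectivity domain, using the loss of optimality after conjugate points, and concludes with inequalities for $\sin s$ and $\sin s-s\cos s$. Barilari and Rizzi \cite{BR} extended this scheme to generalized H-type groups. The $\MCP(0,k+3)$ is also a formal consequence of the Jacobian determinant inequality of Balogh, Krist\'aly and Sipos \cite{BKS}, but their proof uses Theorem~\ref{t:main}. We know of no earlier proof for general $A$ that avoids the explicit Jacobian.

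\subsection{The index form}
We replace these computations with a choice of test fields. The horizontal velocity of a geodesic has the form $e^{t\theta A}p$, with $p\in\R^k$ and $\theta\in\R$. Consider a variation
\[
W(t)=f(t)\,e^{t\theta A}v,\qquad |v|=1,\quad f(0)=0,\quad f(1)=1.
\]
Its index form is $\int_0^1\dot f^2$, whatever $\theta$ and $A$ are. It moves the endpoint in a horizontal direction exactly when $\langle Ap,v\rangle\int_0^1f=0$. In the $k-1$ directions orthogonal to $Ap$ we can thus take $f=t$, at cost $1$. In the direction of $Ap$ we take $f=3t^2-2t$, which has zero mean, at cost $4$. Along a minimizing geodesic, the total cost $k+3$ bounds the logarithmic derivative of the Jacobian. Since only minimality is used, we never need to know where a geodesic stops minimizing.

The strategy is that of Bishop's volume comparison theorem \cite{BC}, and Lemmas~\ref{l:cut} and \ref{l:index} below adapt classical Riemannian arguments. The closest sub-Riemannian precedent is the work of Baudoin, Grong, Kuwada and Thalmaier \cite{BGKT}. They apply the index lemma to Riemannian approximations, and obtain sharp bounds in the Sasakian case from the explicit Jacobi fields of model spaces. The rotation $e^{t\theta A}$ corresponds to parallel transport for their adjoint connection. The reduction of the $\MCP$ to an infinitesimal trace bound is also well known, see Badreddine and Rifford \cite{BaRi}. The numbers $1,\dots,1,4$ appear in the small-time asymptotics of Agrachev, Barilari and Rizzi \cite{ABR}, where their sum is the geodesic dimension. What we add is that the polynomial test fields above give the sharp bound for every $A$, along the whole minimizing geodesic.

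\subsection*{Structure of the paper}
Section~\ref{s:prelim} fixes the notation and states the standard facts we use. Section~\ref{s:corank1} treats minimizers and the Jacobian estimate. Theorem~\ref{t:main} is proved in Section~\ref{s:proof}.

\section{Sub-Riemannian preliminaries}\label{s:prelim}

\subsection{Basic definitions}
In exponential coordinates, a corank $1$ Carnot group of rank $k$ is $G=\R^k\times\R$, with identity $o=(0,0)$ and product
\[
(x,z)\star(x',z')=\left(x+x',\,z+z'+\tfrac12\langle Ax,x'\rangle\right),
\]
where $A\neq0$ is skew-symmetric. Multiplying $\mu$ by a constant, we assume that it is the Lebesgue measure. A \emph{horizontal curve} from $o$ is the \emph{lift} $\gamma=(c,z)$ of an absolutely continuous curve $c$ in $\R^k$ with $c(0)=0$, where
\begin{equation}\label{eq:lift}
z(t)=\frac12\int_0^t\langle Ac,\dot c\rangle .
\end{equation}
Its speed is $|\dot c|$. The distance $d$ is the infimum of the lengths of horizontal curves. Left translations preserve $d$ and $\mu$, so we only consider geodesics from $o$ and contractions towards $o$. The dilation $\delta_r(x,z)=(rx,r^2z)$ multiplies $d$ by $r$ and $\mu$ by $r^{k+2}$.

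From sub-Riemannian geometry we need only the following facts, valid in all Carnot groups \cite{ABB}: the distance $d$ is finite and continuous, closed balls are compact, and any two points are joined by a minimizing geodesic. We also use the area formula \cite[Section 3.3]{EG}: if $F:\R^n\to\R^n$ is smooth, and injective on a Borel set $B$, then $F(B)$ is measurable and has measure $\int_B|\det DF|$.

\subsection{The variational problem}
Let $H^1=H^1([0,1],\R^k)$, and let $H^1_0$ be the subspace of curves vanishing at $0$ and $1$. On $H^1$ we have the continuous quadratic forms
\[
E(c):=\frac12\int_0^1|\dot c|^2,\qquad Z(c):=\frac12\int_0^1\langle Ac,\dot c\rangle .
\]
By the Cauchy-Schwarz inequality, the minimizing geodesics $[0,1]\to G$ from $o$ to $(x,z)$ are the lifts of the solutions of
\begin{equation}\label{eq:min}
E(c)\to\min,\qquad c(0)=0,\quad c(1)=x,\quad Z(c)=z .
\end{equation}
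If $c$ is varied in a direction $V$ with $V(0)=0$, an integration by parts shows that the first variation of \eqref{eq:lift} is
\begin{equation}\label{eq:var}
\frac12\langle Ac(t),V(t)\rangle-\int_0^t\langle A\dot c,V\rangle .
\end{equation}
We call $V\in H^1$ \emph{admissible} along $c$ if
\[
V(0)=0\qquad\text{and}\qquad\int_0^1\langle A\dot c,V\rangle=0 .
\]
By \eqref{eq:var}, we have $D_cZ(U)=-\int_0^1\langle A\dot c,U\rangle$ for $U\in H^1_0$. So the admissible fields in $H_0^1$ are those on which $D_cZ$ vanishes.

\section{Corank 1 Carnot groups}\label{s:corank1}

\subsection{Minimizers}
For $\lambda=(p,\theta)\in\R^k\times\R$, let $c_\lambda$ be the solution of
\begin{equation}\label{eq:geod}
\ddot c=\theta A\dot c,\qquad c(0)=0,\quad \dot c(0)=p,
\end{equation}
and let $\gamma_\lambda$ be its lift. Then $\dot c_\lambda(t)=e^{t\theta A}p$. The matrix $e^{t\theta A}$ is orthogonal, so $\gamma_\lambda$ has speed $|p|$. We write $F_t(\lambda):=\gamma_\lambda(t)$ and $J_t(\lambda):=\det D_\lambda F_t$. Both are real-analytic in $(t,\lambda)$, and rescaling time in \eqref{eq:geod} gives
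\begin{equation}\label{eq:scaling}
F_{ts}(\lambda)=F_s(t\lambda),\qquad J_{ts}(\lambda)=t^{k+1}J_s(t\lambda).
\end{equation}
The \emph{index form} of $\gamma_\lambda$ is the quadratic form
\[
I(W):=2E(W)-2\theta Z(W)=\int_0^1\langle\dot W-\theta AW,\dot W\rangle,\qquad W\in H^1 .
\]
The first lemma records the Lagrange conditions, of first and second order, for \eqref{eq:min}.

\begin{lemma}\label{l:lagrange}
Every minimizing geodesic from $o$ is of the form $\gamma_\lambda$. If $\gamma_\lambda$ is minimizing on $[0,1]$ and $Ap\neq0$, then $I(U)\geq0$ for all $U\in H_0^1$ admissible along $c_\lambda$.
\end{lemma}

\begin{proof}
Let $c$ solve \eqref{eq:min}. If $A\dot c=0$ a.e., then $c$ lies in $\ker A$. Since $Z$ vanishes on all curves in $\ker A$, minimality forces $c(t)=tx$, that is $c=c_{(x,0)}$. Otherwise $D_cZ\neq0$ on $H^1_0$, and there is a multiplier $\theta$ such that $D_cE=\theta D_cZ$ on $H^1_0$. This identity is the weak form of $\ddot c=\theta A\dot c$, which proves the first claim.

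For the second claim, let $c=c_\lambda$. The same identity says that $D_cI=0$ on $H^1_0$. As $I$ is quadratic, $I(c+Y)=I(c)+I(Y)$ for all $Y\in H_0^1$. Since $Ap\neq 0$, the differential $D_cZ$ is non-zero on $H^1_0$, while $D_cZ(U)=0$. By the implicit function theorem there are $U_\varepsilon\in H^1_0$, converging to $U$ as $\varepsilon\to0$, with $Z(c+\varepsilon U_\varepsilon)=Z(c)$. By minimality,
\[
\varepsilon^2I(U_\varepsilon)=I(c+\varepsilon U_\varepsilon)-I(c)=2E(c+\varepsilon U_\varepsilon)-2E(c)\geq0 .
\]
Divide by $\varepsilon^2$ and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}[Negligible cut loci]\label{l:cut}
The set
\[
D:=\{\lambda=(p,\theta)\mid Ap\neq0\text{ and $\gamma_\lambda$ is minimizing on $[0,T]$ for some $T>1$}\}
\]
is $\sigma$-compact, and $tD\subset D$ for $t\in(0,1]$. The set $\cut(o):=G\setminus F_1(D)$ is null. For $\lambda\in D$, the only minimizing geodesic from $o$ to $F_1(\lambda)$ is $\gamma_\lambda$, and $F_1$ is injective on $D$.
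\end{lemma}

\begin{proof}
Let $M:=\{\lambda\mid d(o,F_1(\lambda))=|p|\}$ be the closed set of those $\lambda$ for which $\gamma_\lambda$ is minimizing on $[0,1]$. By \eqref{eq:scaling}, the sets $tM$ increase with $t>0$, and
\[
D=\{Ap\neq0\}\cap\bigcup_{0<t<1}tM .
\]
This gives the first two assertions. Outside the proper subspace $\{Ap=0\}$, the Borel set $M\setminus D$ meets each ray from the origin at most once, so it is null. Lemma~\ref{l:lagrange} gives $F_1(M)=G$. Since $F_1$ is smooth, $\cut(o)\subset F_1(M\setminus D)$ is null too.

Let $\lambda\in D$, and take any minimizing geodesic $[0,1]\to G$ from $o$ to $F_1(\lambda)$. Continuing it with $\gamma_\lambda|_{[1,T]}$, we obtain a minimizing geodesic on $[0,T]$. This curve is analytic by Lemma~\ref{l:lagrange} and agrees with $\gamma_\lambda$ on $[1,T]$, hence everywhere. Thus the point $F_1(\lambda)$ determines $c_\lambda$, and with it $p=\dot c_\lambda(0)$ and $\theta Ap=\ddot c_\lambda(0)$. As $Ap\neq0$, it determines $\lambda$.
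\end{proof}

The inverse of $F_1|_D$ is Borel, because $D$ is $\sigma$-compact. Hence $G$ has negligible cut loci, and $\Phi^o(F_1(\lambda),t)=F_t(\lambda)$ for $\lambda\in D$.

\subsection{The Jacobian estimate}
Fix $\lambda=(p,\theta)\in D$ and write $c=c_\lambda$. The \emph{Jacobi field} associated with $\xi=(q,\eta)\in\R^k\times\R$ is $V_\xi:=\partial_\varepsilon|_{\varepsilon=0}\,c_{\lambda+\varepsilon\xi}$. Differentiating \eqref{eq:geod}, we see that $V=V_\xi$ satisfies
\begin{equation}\label{eq:jacobi}
\frac{d}{dt}\big(\dot V-\theta AV\big)=\eta A\dot c,\qquad V(0)=0 .
\end{equation}

\begin{lemma}[Index lemma]\label{l:index}
Let $V$ and $W$ be admissible along $c$, with $V(1)=W(1)$. If $V$ is a Jacobi field, then $\langle\dot V(1),V(1)\rangle\leq I(W)$.
\end{lemma}

\begin{proof}
For any admissible $Y$, integration by parts and \eqref{eq:jacobi} give
\begin{equation}\label{eq:parts}
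\int_0^1\langle\dot V-\theta AV,\dot Y\rangle=\langle\dot V(1)-\theta AV(1),Y(1)\rangle .
\end{equation}
With $Y=V$ we get $I(V)=\langle\dot V(1),V(1)\rangle$. The field $U:=W-V$ is admissible and belongs to $H^1_0$. In particular $\int_0^1\langle AU,\dot V\rangle=\int_0^1\langle AV,\dot U\rangle$, and therefore
\[
I(W)=I(V)+2\int_0^1\langle\dot V-\theta AV,\dot U\rangle+I(U).
\]
The middle term vanishes by \eqref{eq:parts}, and $I(U)\geq0$ by Lemma~\ref{l:lagrange}.
\end{proof}

We come to the main step. A dot over $J$ denotes the derivative with respect to time.

\begin{lemma}\label{l:key}
If $\lambda\in D$ and $J_1(\lambda)\neq0$, then $\dot J_1(\lambda)/J_1(\lambda)\leq k+3$.
\end{lemma}

\begin{proof}
The components of $D_\lambda F_t(\xi)$ are $V_\xi(t)$ and the expression \eqref{eq:var} with $V=V_\xi$. A row operation removes the first term of \eqref{eq:var}. Hence $J_t(\lambda)=\det P(t)$, where
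\[
P(t)\xi:=\Big(V_\xi(t),\,-\int_0^t\langle A\dot c,V_\xi\rangle\Big),\qquad
\dot P(1)\xi=\Big(\dot V_\xi(1),\,-\langle A\dot c(1),V_\xi(1)\rangle\Big).
\]
Choose an orthonormal basis $v_1,\dots,v_k$ of $\R^k$ with $v_k=Ap/|Ap|$. The vectors $(e^{\theta A}v_i,0)$ and $(0,1)$ form an orthonormal basis of $\R^k\times\R$. Let $V_1,\dots,V_k$ and $V_0$, respectively, be the Jacobi fields associated with their preimages under $P(1)$. Thus $V_1,\dots,V_k$ are admissible with $V_i(1)=e^{\theta A}v_i$, while $V_0(1)=0$. When we compute the trace in this basis, $V_0$ does not contribute, and
\begin{equation}\label{eq:trace}
\frac{\dot J_1(\lambda)}{J_1(\lambda)}=\tr\big(\dot P(1)P(1)^{-1}\big)=\sum_{i=1}^k\langle\dot V_i(1),V_i(1)\rangle .
\end{equation}
We compare $V_i$ with the field
\[
W_i(t):=f_i(t)\,e^{t\theta A}v_i,\qquad
f_i(t):=\begin{cases} t & \text{if } i<k,\\ 3t^2-2t & \text{if } i=k,\end{cases}
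\]
which has the same values at $0$ and $1$. Since $e^{t\theta A}$ is orthogonal and commutes with $A$,
\[
\int_0^1\langle A\dot c,W_i\rangle=\langle Ap,v_i\rangle\int_0^1f_i .
\]
The first factor vanishes for $i<k$ and the second for $i=k$, so each $W_i$ is admissible. Moreover $\dot W_i-\theta AW_i=\dot f_i\,e^{t\theta A}v_i$ is orthogonal to $AW_i$, by skew-symmetry. Hence $I(W_i)=\int_0^1\dot f_i^2$. By Lemma~\ref{l:index}, the sum in \eqref{eq:trace} is at most
\[
\sum_{i=1}^kI(W_i)=(k-1)+\int_0^1(6t-2)^2\,dt=k+3 .\qedhere
\]
\end{proof}

\begin{cor}\label{c:jacobian}
For $\lambda\in D$ and $t\in(0,1]$ we have $|J_t(\lambda)|\geq t^{k+3}|J_1(\lambda)|$.
\end{cor}

\begin{proof}
If $J_t(\lambda)\neq0$, then \eqref{eq:scaling} and Lemma~\ref{l:key}, applied to $t\lambda\in D$, give
\[
\frac{t\dot J_t(\lambda)}{J_t(\lambda)}=\frac{\dot J_1(t\lambda)}{J_1(t\lambda)}\leq k+3 .
\]
So the derivative of $\big(J_t(\lambda)/t^{k+3}\big)^2$ is non-positive where $J_t(\lambda)\neq0$. It is zero where $J_t(\lambda)=0$. This function is therefore non-increasing on $(0,1]$.
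\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We have already seen that the cut loci are negligible.

\subsection{Step 1: Sufficiency}
Let $\Omega$ be a Borel set,\footnote{Lebesgue measurable sets give nothing new. The analytic function $J_1$ is not identically zero, since $F_1(D)$ has full measure, so $J_1\neq0$ almost everywhere. By the area formula, changing $\Omega$ by a null set changes $B$, and hence $\Omega_t$, by a null set.} and put $B:=D\cap F_1^{-1}(\Omega)$. Then $\Omega_t=F_t(B)$ and $F_1(B)=\Omega\setminus\cut(o)$. For $t\in(0,1]$, the map $F_t(\lambda)=F_1(t\lambda)$ is injective on $D$, by Lemma~\ref{l:cut}. The area formula and Corollary~\ref{c:jacobian} yield
\[
\mu(\Omega_t)=\int_B|J_t(\lambda)|\,d\lambda\geq t^{k+3}\int_B|J_1(\lambda)|\,d\lambda=t^{k+3}\mu(\Omega).
\]
The case $t=0$ is trivial. If $K\leq0$, then $s_K$ is convex on $[0,\infty)$, so $s_K(ta)\leq t\,s_K(a)$ for $a\geq 0$. If also $N\geq k+3$, the integrand in \eqref{eq:MCP} is at most $t^N\leq t^{k+3}$ for $y\neq o$. Thus the $\MCP(K,N)$ holds.

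\subsection{Step 2: The case $K\leq0$ and $N<k+3$}
For $K=0$, the failure of the $\MCP$ is a special case of a lower bound of Rifford \cite{Rifford}, see also \cite[Remark 2.7]{Juillet}. Here is a direct argument for all $K\leq 0$. By Lemma~\ref{l:cut} there is a compact set $B\subset D$ such that $\Omega:=F_1(B)$ has positive measure. As $t\to0$, uniformly for $\lambda\in B$,
\[
c_\lambda(t)=tp+O(t^2),\qquad\dot c_\lambda(t)=p+O(t).
\]
Since $\langle Ap,p\rangle=0$, we get $\langle Ac_\lambda(t),\dot c_\lambda(t)\rangle=O(t^2)$. By \eqref{eq:lift}, for some constant $C$,
\[
\Omega_t\subset\{|x|\leq Ct,\ |z|\leq Ct^3\},\qquad\text{so}\qquad\mu(\Omega_t)=O(t^{k+3}).
\]
On the other hand $s_K(ta)\geq ta$ for $a\geq0$, so the right-hand side of \eqref{eq:MCP} is at least a positive constant times $t^N$. As $N<k+3$, the inequality fails for small $t$.

\subsection{Step 3: The case $K>0$}
Let $R:=\pi\sqrt{(N-1)/K}$. For $0<r<R$, the shell $\Omega:=\ball(o,R)\setminus\ball(o,r)$ has finite positive measure. We have
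\[
\Omega_{1/2}\subset\ball(o,R/2)\setminus\ball(o,r/2)=\delta_{1/2}(\Omega),
\]
so $\mu(\Omega_{1/2})\leq\mu(\Omega)$. For $t=1/2$, the integrand in \eqref{eq:MCP} is
\[
\frac12\left[2\cos\frac{\pi\,d(o,y)}{2R}\right]^{1-N}.
\]
Since $N>1$, it exceeds $2$ on all of $\Omega$ when $r$ is close to $R$. Hence \eqref{eq:MCP} fails, and the proof is complete. \qed

\end{document}
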